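\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\sv}{\langle\sigma v_{\rm rel}\rangle}
\newcommand{\gv}{\gamma_{\rm vis}}
\newcommand{\gp}{\gamma_\psi}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\head}[1]{\vspace{0.5cm}\noindent{\bf #1}\par\nopagebreak\vspace{0.3cm}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf How small can the magnetic moment of thermal dark matter be\\ behind a photonic portal?}

\vspace{0.6cm}
{\bf Abstract}
\end{center}

\begin{small}
We study the hidden sector in which sterile Dirac fermions of mass $m$ reach the Standard Model through an antisymmetric-tensor field sourced by the electromagnetic field. We replace this mediator by any finite set of massive tensor fields with the general two-derivative Lagrangian, and determine exactly when the spectrum is healthy and the bosonic energy is bounded below. For all such portals that conserve parity, we derive a sum rule bounding the energy integral of the annihilation cross-section by the \emph{first} power of the static magnetic moment $\mu$. It holds with the photon mixing and the leading mediator self-energy summed to all orders, for any number, positions and widths of resonances. Its constant is the best possible. At temperature $T\le m/3$ it gives $\sv\le 1.2\,\bar R^{1/2}(m/T)^{5/4}e|\mu|/m$, where $\bar R$ counts the open channels. Thermal freeze-out through the portal thus implies a lower bound on $|\mu|$ that is independent of the mediator spectrum. An analogous bound holds for vector mediators.

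\vspace{0.4cm}
\noindent PACS numbers: 14.80.-j, 11.55.Hx, 95.35.+d

\vspace{0.2cm}
\end{small}

\head{1. Introduction}

The ``photonic portal'' of Kr\'olikowski [1,2] joins a hidden sector to the Standard Model by the interaction
\begin{equation}
-\frac12\sqrt f\,S_{\mu\nu}A^{\mu\nu}\,,\qquad
S_{\mu\nu}=\varphi F_{\mu\nu}+\zeta\,\bar\psi\sigma_{\mu\nu}\psi\,. \label{int}
\end{equation}
Here $\psi$ is a neutral Dirac field of mass $m$ (the sterino, a candidate for dark matter), $\varphi$ is a scalar (the steron) with vacuum value $v\neq0$, so that $\varphi=v+\varphi_{\rm ph}$, and $A_{\mu\nu}$ is an antisymmetric tensor whose quanta are called $A$ bosons. In Ref.~[1] all six components of $A_{\mu\nu}$ obey a Klein--Gordon equation. At four-momentum $k$, with $s=k^2$, it reads
\begin{equation}
A_{\mu\nu}=\frac{\sqrt f}{M^2-s}\,S_{\mu\nu}\,. \label{KG}
\end{equation}
Sterinos then acquire the magnetic coupling
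\begin{equation}
-\frac12\,\mu\,\bar\psi\sigma_{\mu\nu}\psi\,F^{\mu\nu}\,,\qquad \mu\simeq\frac{f\zeta v}{M^2} \label{pauli}
\end{equation}
(our $\mu$ is twice the $\mu_\psi$ of Ref.~[1]). That paper obtains the lowest-order decay rates of $A$ bosons and a condition for sterinos to be thermal dark matter. The condition is derived in the contact limit $s\ll M^2$. For annihilation into charged-fermion pairs it has the form
\begin{equation}
\sv=\alpha R\,\mu^2\simeq 1\ {\rm pb}\,, \label{contact}
\end{equation}
where $R$ is the sum of the squared charges produced.

Two difficulties arise. First, Eq.~(\ref{KG}) propagates a ghost. The healthy Lagrangians of a single tensor field are classical [3]. Their parity-violating versions, dualities and couplings to matter have been studied recently [4], and tensor mediators for dark matter are considered in Refs.~[5].

Second, Eq.~(\ref{contact}) requires $|\mu|\sim6\times10^{-7}\mu_B$ for $R\sim10$, with $\mu_B$ the Bohr magneton. Xenon detectors have reached $4.8\times10^{-10}\mu_B$ at masses of a few tens of GeV [6], and pointlike thermal dipoles at the weak scale are in serious conflict with direct detection [7]. The familiar way out is a resonance near $s=4m^2$ [8]. How far it lowers the scattering rate has been examined for specified spectra, usually one Breit--Wigner pole [9]; annihilation through a Kaluza--Klein tower is treated in Ref.~[10]. These works are the closest to ours. To our knowledge, no sharp bound valid for an arbitrary mediator spectrum has been given.

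In this note we obtain such a bound. Section 2 finds all stable realizations of the interaction (\ref{int}) by massive tensor fields. Section 3 solves their mixing with the photon exactly. Section 4 derives the main result, the sum rule (\ref{sumrule}), and shows that it is optimal. Section 5 turns it into a thermal condition that replaces Eq.~(\ref{contact}). As in Ref.~[1], we consider annihilation through one virtual $A$ boson, with tree-level vertices and vacuum cross-sections. We make no contact or narrow-width approximation in deriving the bound.

\head{2. Admissible kinds of sterile $A$ bosons}

We split an antisymmetric tensor $X_{\mu\nu}$ into $X^E_k=X_{0k}$ and $X^B_k=-\frac12\varepsilon_{klm}X_{lm}$, and write
\[
X\cdot Y\equiv X_{\mu\nu}Y^{\mu\nu}=-2\,(\vec X^E\!\cdot\vec Y^E-\vec X^B\!\cdot\vec Y^B)\,.
\]
The dual tensor $\tilde X$ is defined by $(\vec X^E,\vec X^B)\to(\vec X^B,-\vec X^E)$.

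Take $N$ tensor fields $A^I_{\mu\nu}$ with any Lorentz-invariant quadratic Lagrangian having constant coefficients and at most two derivatives. Parity may be violated in this section. Let $A_{\mu\nu}$ in Eq.~(\ref{int}) be a real linear combination of the $A^I$ and $\tilde A^I$. The kernel of a quadratic action is covariant and polynomial in $k$, so it is determined by its values at $\vec k=0$. Collecting the $2N$ three-vectors $\vec A^{IE},\vec A^{IB}$ in a column $q$, we have there
\begin{equation}
{\cal L}=\frac12\,\dot q^{\,T}K\dot q-\frac12\,q^TWq+\sqrt f\,q^T\big(g\,\vec S^E+g'\vec S^B\big)\,. \label{Lq}
\end{equation}
The $2N\times2N$ matrices $K$, $W$ are real and symmetric, and $g$, $g'$ are constant columns. Terms with one derivative are absent because they would carry an odd number of Lorentz indices. We take the fields to be massive, meaning that $W$ is invertible. The mass terms are combinations of $A^I\cdot A^J$ and $A^I\cdot\tilde A^J$, which all change sign when every field is replaced by its dual. Hence $W$ is congruent to $-W$ and has signature $(N,N)$.

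We call the Lagrangian \emph{admissible} if the propagator $G(s)=(W-sK)^{-1}$ is a constant plus terms $Z_n/(M_n^2-s)$, with $M_n^2>0$ and positive semidefinite matrices $Z_n$. This excludes ghosts, tachyons and growth at large $s$. In that case
\[
W^{-1}KW^{-1}=G'(0)=\sum_nZ_n/M_n^4\ge0\,,
\]
and so $K\ge0$. Any $K\ge0$ can be written as $\sum_n\ell_n\ell_n^T$ with linearly independent $\ell_n$. An orthogonal rotation among them makes $\ell_n^TW^{-1}\ell_{n'}=c_n\delta_{nn'}$. Multiplication by $W-sK$ then verifies that
\begin{equation}
G(s)=W^{-1}+\sum_n\frac{s}{1-c_ns}\;W^{-1}\ell_n\ell_n^TW^{-1}\,. \label{G}
\end{equation}
The terms of this sum are linearly independent. A term with $c_n<0$ has a tachyonic pole, one with $c_n=0$ grows with $s$, and one with $c_n=1/M_n^2>0$ has the required form.

Thus, \emph{the Lagrangian is admissible if and only if $K\ge0$ and $W^{-1}$ is positive definite on the range of $K$.} By the signature of $W$, $N$ tensor fields then carry at most $N$ spin-1 bosons.

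Equation (\ref{KG}) corresponds to $N=1$, $K={\rm diag}(1,-1)$ and $W=M^2K$, so its axial boson is a ghost. The smallest repair is $K={\rm diag}(1,0)$ with the same $W$. This is the known Lagrangian [3]
\begin{equation}
-\frac12\,\partial^\mu A_{\mu\nu}\,\partial_\rho A^{\rho\nu}+\frac14M^2A\cdot A\,. \label{minimal}
\end{equation}

We shall need the propagator of $\vec A^E$ in the rest frame, $D(s)=g^TG(s)g$. Put $a_n=M_n\,g^TW^{-1}\ell_n$ and $b_n=M_n\,g'^{\,T}W^{-1}\ell_n$. Equation (\ref{G}) gives
\begin{equation}
D(s)=D_\infty+\sum_n\frac{a_n^2M_n^2}{M_n^2-s}\,,\qquad D_\infty=D(0)-\sum_na_n^2\,. \label{D}
\end{equation}
Both Eq.~(\ref{KG}) and Eq.~(\ref{minimal}) lead to $D=1/(M^2-s)$, with $D_\infty=0$. In general the free spectrum does not fix the sign of $D_\infty$, but the energy of the interacting fields does.

To see this, let $C_n$ be the combination of the $A^I$ and $\tilde A^I$ with $\vec C_n^E=\ell_n^Tq$. The kinetic term is $-\frac12\sum_n(\partial^\mu C_{n\mu\nu})^2$. As in the usual first-order duality [4], we replace it by
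\[
\sum_n\Big(\frac12M_n^2V_{n\nu}V_n^\nu+M_nV_n^\nu\,\partial^\mu C_{n\mu\nu}\Big)
\]
with auxiliary vectors $V_n$. After an integration by parts the $A^I$ carry no derivatives and can be eliminated algebraically. With $H_{n\mu\nu}=\partial_\mu V_{n\nu}-\partial_\nu V_{n\mu}$, the result is, up to total derivatives,
\begin{eqnarray}
{\cal L}&=&\sum_n\Big[-\frac14H_n\cdot H_n+\frac12M_n^2V_{n\nu}V_n^\nu-\frac12\sqrt f\,H_n\cdot(a_nS+b_n\tilde S)\Big]\nonumber\\
&&-\,\frac f4\,\big[D(0)\,S\cdot S+\tilde c\;S\cdot\tilde S\,\big]\,, \label{proca}
\end{eqnarray}
where $\tilde c$ is a constant.

Now add the Maxwell term and a steron Lagrangian with a potential $U(\varphi)\ge U(v)=0$, and set the fermion fields to zero. Terms containing $\tilde S$ do not involve the metric and drop out of the energy-momentum tensor. Completing the squares, we find the energy density
\begin{eqnarray}
T_{00}&=&\frac12\big(1+fD_\infty\varphi^2\big)\big(\vec E^2+\vec B^2\big)+\frac12\big[\dot\varphi^2+(\vec\partial\varphi)^2\big]+U(\varphi)\nonumber\\
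&&+\,\frac12\sum_n\Big[\big(\vec H_n^E+\sqrt f a_n\varphi\vec E\big)^2+\big(\vec H_n^B+\sqrt f a_n\varphi\vec B\big)^2\Big]\nonumber\\
&&+\,\frac12\sum_nM_n^2\big(V_{n0}^2+\vec V_n^2\big)\,. \label{energy}
\end{eqnarray}
It is nonnegative if $D_\infty\ge0$.

If $D_\infty<0$, let $\varphi$ equal a constant $\varphi_0$ in a ball, with $1+fD_\infty\varphi_0^2<0$, and let it return smoothly to $v$ outside. Take a vector potential $\vec A$ supported in the ball, put $\vec V_n=-\sqrt f a_n\varphi_0\vec A$, and let all time components and time derivatives vanish initially. The canonical momenta of the vector fields are constant multiples of $\vec\partial\times\vec A$, so all Gauss constraints hold. Apart from a fixed steron contribution, the energy is
\[
\frac12\int d^3x\,\Big[\big(1+fD_\infty\varphi_0^2\big)(\vec\partial\times\vec A)^2+f\varphi_0^2\sum_na_n^2M_n^2\,\vec A^{\,2}\Big]\,.
\]
This is negative for a rapidly oscillating transverse $\vec A$, and tends to $-\infty$ when $\vec A$ is scaled up.

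Hence, \emph{the bosonic energy of an admissible portal is bounded below if and only if}
\begin{equation}
D_\infty\ge0\,. \label{stable}
\end{equation}
We call such portals \emph{stable}.

\head{3. Mixing with the photon and decays of $A$ bosons}

From now on the portal is stable, $D$ is not identically zero, and the hidden sector conserves parity, as in Ref.~[1]. Then $\tilde c=0$ and each boson is either polar ($b_n=0$) or axial ($a_n=0$). Since $vH_n\cdot\tilde F$ is a total derivative, axial bosons do not mix with the photon. They cannot decay through it into fermion pairs, whatever their momentum.

The polar channel is simplest in the rest frame of $k$. Write the electric current as $\vec\jmath=\partial_0\vec P$, let $e_0$ be the unit of charge contained in it, and put $\vec\tau=-i\bar\psi\vec\alpha\psi$. For $\varphi=v$ the relevant part of the action is, in frequency space,
\begin{equation}
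{\cal L}=\frac12\vec E^2+\vec E\cdot\vec P-\frac12D^{-1}(\vec A^E)^2+\sqrt f\,\vec A^E\!\cdot(v\vec E+\zeta\vec\tau)\,.
\end{equation}
Maxwell's equation gives $\vec E=-\vec P-\sqrt f\,v\vec A^E$. Substituting this and then eliminating $\vec A^E$, we obtain, to all orders in the mixing,
\begin{equation}
{\cal L}_{\rm eff}=-\frac12\vec P^2+\frac f2\,D_1(s)\,(\zeta\vec\tau-v\vec P)^2\,,\qquad D_1^{-1}=D^{-1}+fv^2\,. \label{mix}
\end{equation}
In covariant form, both $\vec P^2$ and $\vec\tau\cdot\vec P$ contain the photon pole $1/s$. Ordinary electrodynamics with the coupling (\ref{pauli}) gives $-\frac12(\vec P+\mu\vec\tau)^2$, with the physical charge $e$ in $\vec P$. Comparing the residues at $s=0$, we find
\begin{equation}
e^2=\frac{e_0^2}{1+fv^2D(0)}\,,\qquad e\,\mu=e_0f\zeta v\,D_1(0)\,. \label{mu}
\end{equation}
In particular, $\mu$ cannot vanish in a stable portal with $\zeta\ne0$, because $D(0)>0$.

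Restoring the steron, we see that $\vec A^E$ couples to $\vec{\cal S}=\zeta\vec\tau-v\vec P+\varphi_{\rm ph}\vec E$. For a final state $X$ with phase space $d\Phi_X$, define
\begin{equation}
\gamma_X(s)=\frac f6\int d\Phi_X\sum_{\rm spins}\big|\langle X|\vec{\cal S}|0\rangle\big|^2\,, \label{gdef}
\end{equation}
with the matrix element taken at $f=0$. For sterino pairs, pairs of fermions with charge $e_0Q_i$ and mass $m_i$, and steron-photon pairs, the spin sums are, respectively,
\[
\sum|\vec\tau|^2=2(s+8m^2)\,,\quad
\sum|\vec P|^2=4e_0^2Q_i^2\Big(1+\frac{2m_i^2}{s}\Big)\,,\quad
\sum|\vec E|^2=\frac{(s-m_\varphi^2)^2}{2s}\,.
\]
The two-body phase space is $|\vec p\,|/(4\pi\sqrt s)$. With $\beta=(1-4m^2/s)^{1/2}$, and with the channels other than $\bar\psi\psi$ collected in $\gv$, we get
\begin{equation}
\gp=\frac{f\zeta^2}{24\pi}\,\beta\,(s+8m^2)\,,\qquad \gv=\frac{fv^2e_0^2}{12\pi}\,R(s)\,, \label{gammas}
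\end{equation}
where
\begin{equation}
R(s)=\sum_iQ_i^2\Big(1+\frac{2m_i^2}{s}\Big)\Big(1-\frac{4m_i^2}{s}\Big)^{1/2}+\frac{s}{8e_0^2v^2}\Big(1-\frac{m_\varphi^2}{s}\Big)^3\,. \label{R}
\end{equation}
Each term is present above its threshold, and colors are counted separately.

The sum rule below uses only $R\ge0$. So Eq.~(\ref{gammas}) may be read as the definition of $R$, with hadrons and all Standard-Model corrections included. This also covers the electroweak embedding in which $F_{\mu\nu}$ is replaced by the hypercharge field strength divided by $\cos\theta_W$; the $Z$ boson then appears as a peak in $R$.

The physical masses $\hat M_n$ of polar bosons are the poles of $D_1$, that is, the roots of $1+fv^2D(s)=0$. For narrow bosons the residues give
\begin{equation}
\Gamma(A_n\to X)=\frac{\gamma_X(\hat M_n^2)}{\hat M_n\,f^2v^4D'(\hat M_n^2)}\,. \label{width}
\end{equation}
For one pole, $\hat M^2=M^2+fv^2$, and the width into a light fermion pair is $e_0^2Q_i^2fv^2/(12\pi\hat M)$. For weak mixing this is the familiar width $\alpha Q_i^2\epsilon^2M/3$ of a kinetically mixed vector boson [11] with $\epsilon^2=fv^2/M^2$. It is twice the value in Eq.~(29) of Ref.~[1].

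\head{4. Sum rule for the annihilation of sterinos}

Resonances may be broad, may overlap and may lie at a threshold. We therefore insert the energy-dependent self-energy of order $f$ into the propagator and sum the Dyson series:
\begin{equation}
\hat D^{-1}(s)=D^{-1}(s)+fv^2-\Sigma(s)\,,\qquad
\Sigma(s)=\frac s\pi\int_0^{\Lambda^2}\!dt\,\frac{\gp(t)+\gv(t)}{t\,(t-s)}\,. \label{Dhat}
\end{equation}
The subtraction at $s=0$ is the mass renormalization. It gives $\hat D(0)=D_1(0)$, so Eq.~(\ref{mu}) is unchanged. The cutoff $\Lambda>2m$ is arbitrary. Equation (\ref{Dhat}), with tree-level vertices, defines our approximation; no further one is made in this section.

The amplitude for $\bar\psi\psi\to X$ in the polar channel is $f\hat D\,\langle X|\vec{\cal S}|0\rangle\cdot\langle0|\vec{\cal S}|\bar\psi\psi\rangle$. Dividing its square by the flux $2s\beta$, averaging over the four initial spin states and using Eq.~(\ref{gdef}), we get
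\begin{equation}
\sigma(s)=\frac{12\pi}{s\beta^2}\,\gp\,\gv\,|\hat D(s+i0)|^2\,. \label{sigma}
\end{equation}
This contains all annihilation through a virtual photon. It also contains the polar part of $\bar\psi\psi\to\varphi_{\rm ph}\gamma$. The axial part of that process, a $P$ wave which is closed for heavy sterons, is not included in $\sigma$.

As a check, $\hat D=1/M^2$ and $R=1$ give
\[
2\beta\sigma=\frac{e^2\mu^2}{12\pi}\Big(1+\frac{8m^2}{s}\Big)\,,
\]
which agrees with Eq.~(36) of Ref.~[1]. For $\varphi_{\rm ph}\gamma$ with $m_\varphi=0$ and $s=4m^2$, we find a quarter of its Eq.~(37).

Consider now the analytic properties of $\hat D$. For $\im s>0$, Eqs.~(\ref{D}) and (\ref{Dhat}) show that
\begin{equation}
\im D^{-1}\le0\,,\qquad
\im\Sigma=\frac{\im s}{\pi}\int_0^{\Lambda^2}\!dt\,\frac{\gp+\gv}{|t-s|^2}>0\,. \label{herglotz}
\end{equation}
For real $s<0$ we have $\Sigma\le0$, and the stability condition (\ref{stable}) gives $D>0$. Hence $\hat D$ is analytic outside $[0,\infty)$, is positive on the negative axis, and has a positive imaginary part in the upper half-plane. A classical theorem [12] states that every function with these three properties is a Stieltjes function:
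\begin{equation}
\hat D(s)=c+\int_0^\infty\frac{d\nu(t)}{t-s}\,,
\end{equation}
with $c\ge0$ and a positive measure $\nu$. The absolutely continuous part of $\nu$ has density $\im\hat D(t+i0)/\pi$. Letting $s\to0^-$ and dropping nonnegative terms, we obtain
\begin{equation}
\frac1\pi\int_{4m^2}^{\Lambda^2}\frac{ds}{s}\,\im\hat D(s+i0)\le D_1(0)\,. \label{disp}
\end{equation}
On the cut, $\im\Sigma=\gp+\gv$, and therefore
\begin{equation}
\im\hat D\ge(\gp+\gv)\,|\hat D|^2\ge2\sqrt{\gp\gv}\;|\hat D|^2\,. \label{amgm}
\end{equation}

The geometric mean is useful because it contains the couplings in the same combination as the magnetic moment (\ref{mu}):
\[
\sqrt{\gp\gv}=\frac{e_0f|\zeta v|}{12\sqrt2\,\pi}\,\sqrt{R\,\beta\,(s+8m^2)}\,.
\]
Equations (\ref{sigma}) and (\ref{amgm}) thus give
\[
\frac{\beta^{3/2}\sigma(s)}{\sqrt{R\,(s+8m^2)}}\le\frac{e_0f|\zeta v|}{2\sqrt2}\;\frac{\im\hat D}{s}\,,
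\]
where the left-hand side is read as zero if $R=0$. Integrating, and using Eqs.~(\ref{disp}) and (\ref{mu}), we conclude that \emph{every stable, parity-conserving photonic portal obeys}
\begin{equation}
\boxed{\;\int_{4m^2}^{\Lambda^2}ds\;\frac{\beta^{3/2}\,\sigma(s)}{\sqrt{R(s)\,(s+8m^2)}}\;\le\;\frac{\pi}{2\sqrt2}\;e\,|\mu|\;} \label{sumrule}
\end{equation}

The number, masses and widths of the $A$ bosons have disappeared. If the steron channel is closed, $R$ is a Standard-Model quantity. The proof applies unchanged when the sum in Eq.~(\ref{D}) is replaced by an integral with a positive weight and finite $D(0)$. The result resembles the Bode--Fano limits of circuit theory [13], where one low- or high-frequency constant restricts the transmission integrated over all frequencies.

To test how much has been lost, take the Lagrangian (\ref{minimal}) with $M^2=s_*$, where $s_*\in(4m^2,\Lambda^2)$ is any point near which $R$ is smooth and positive. Choose
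\begin{equation}
\zeta^2=\frac{2v^2e_0^2R(s_*)}{\beta(s_*)\,(s_*+8m^2)}\,, \label{match}
\end{equation}
so that $\gp(s_*)=\gv(s_*)$, and let $f\to0$ with everything else fixed. Then $(\gp+\gv)|\hat D|^2\to\pi\delta(s-s_*)$ and $D_1(0)\to1/s_*$. The inequalities (\ref{disp}) and (\ref{amgm}) both become equalities on the resonance, and the ratio of the two sides of Eq.~(\ref{sumrule}) tends to one. So \emph{the constant in the sum rule is the best possible, and the whole integral can be concentrated at any such $s_*$.} In particular, the weight multiplying $\sigma$ cannot be increased on any interval where $R$ is smooth and positive.

The condition (\ref{stable}) cannot be omitted. Adding one auxiliary tensor to Eq.~(\ref{minimal}) produces
\[
D=\frac1{M^2-s}-\frac1{M^2}\,.
\]
This is a kinetically mixed dark photon with a dark dipole coupling [14]. It has $\mu=0$ and $\sigma\ne0$. Its spectrum is healthy for $fv^2<M^2$, but by Section 2 its energy is unbounded below once $v$ is promoted to the field $\varphi$ at fixed $M$.

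\head{5. Least magnetic moment of thermal sterinos}

For sterinos with a Maxwell--Boltzmann distribution at temperature $T=m/x$, the thermal average is [8]
\begin{equation}
\sv=\frac{1}{8m^4TK_2^2(x)}\int_{4m^2}^{\Lambda^2}ds\;s^{3/2}\beta^2K_1(\sqrt s/T)\,\sigma(s)\,. \label{GG}
\end{equation}
Here $K_\nu$ are modified Bessel functions, and we omit the exponentially rare collisions above the cutoff. The sum rule implies
\begin{equation}
\sv\le\frac{\pi\,e|\mu|}{16\sqrt2\,m^4TK_2^2(x)}\;\sup_s\Big[s^{3/2}\sqrt{R\,\beta\,(s+8m^2)}\;K_1(\sqrt s/T)\Big]\,. \label{sharpT}
\end{equation}
For piecewise smooth $R$, the coefficient of $e|\mu|$ is optimal at every temperature: it is approached by moving $s_*$ in Eq.~(\ref{match}) to the supremum.

We can make this bound explicit. Put $\sqrt s=2mw$ and $w=1+y$, and let $\bar R$ be a constant with $R(s)\le\bar R\,w^2$ for $4m^2<s<\Lambda^2$. We use the representation
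\[
K_\nu(z)=\sqrt{\frac{\pi}{2z}}\,\exp(-z)\,h_\nu(z)\,,
\]
where
\[
h_\nu(z)=\frac{1}{\Gamma(\nu+\frac12)}\int_0^\infty du\,\exp(-u)\Big[u\Big(1+\frac{u}{2z}\Big)\Big]^{\nu-1/2}.
\]
The tangent-line bounds on $(1+u/2z)^{\nu-1/2}$ give $h_1(z)\le1+3/(8z)$ and $h_2(z)\ge1+15/(8z)$. Thus Eq.~(\ref{sharpT}) yields
\begin{equation}
\sv\le\sqrt{\frac{3\pi\bar R}{2}}\;x^{3/2}\,\frac{e|\mu|}{m}\;\frac{1+3/(16x)}{[1+15/(8x)]^2}\;\sup_{y\ge0}\Psi(y)\,,
\end{equation}
with
\[
\Psi(y)=w^3\Big(\frac{w^2+2}{3}\Big)^{1/2}\Big(1+\frac y2\Big)^{1/4}(2y)^{1/4}\exp(-2xy)\,.
\]
The first three factors are at most $\exp(3y)$, $\exp(y/2)$ and $\exp(y/8)$. Consequently, for $x>2$,
\[
\Psi(y)\le(2y)^{1/4}\exp[-2(x-2)y]\le[4(x-2)]^{-1/4}\exp(-1/4)\,.
\]
For $x\ge3$, convexity gives $(1-2/x)^{-1/4}\le1+1/x$. Moreover, $(1+1/x)[1+3/(16x)]\le[1+15/(8x)]^2$. We obtain
\begin{equation}
\sv\le c_0\sqrt{\bar R}\;x^{5/4}\,\frac{e|\mu|}{m}\quad(x\ge3)\,,\qquad c_0=\frac{\sqrt{3\pi}}{2}\exp(-1/4)<1.2\,. \label{thermal}
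\end{equation}
For constant $R$, the number $c_0$ is optimal as $x\to\infty$. The best resonance then lies at $\sqrt{s_*}\simeq2m+T/4$.

A resonance still closer to threshold prolongs the annihilation beyond the usual freeze-out point $x_f$. If sterinos keep the temperature of the plasma, their relic abundance is, in the standard approximation, inversely proportional to [8]
\[
J=\int_{x_f}^\infty\frac{dx}{x^2}\,\sv\,.
\]
This integral is bounded as well. Equation (\ref{amgm}) implies $|\hat D|\le1/(\gp+\gv)$, and hence the usual unitarity limit [15] $\sigma\le3\pi/(s\beta^2)$. Since $h_2$ is decreasing and exceeds one, Eq.~(\ref{GG}) gives
\begin{equation}
\sv\le\frac{3\pi K_2(2x)}{m^2K_2^2(x)}\le\frac{3\sqrt{\pi x}}{m^2}\,. \label{unit}
\end{equation}
Write the bounds (\ref{thermal}) and (\ref{unit}) as $C_1x^{5/4}$ and $C_2x^{1/2}$. Use the first below $x_0=(C_2/C_1)^{4/3}$ and the second above it. For any $x_f\ge3$,
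\begin{equation}
J\le4C_1x_0^{1/4}+2C_2x_0^{-1/2}=6\,(C_1^2C_2)^{1/3}\le11.8\,\Big(\frac{\bar R\,e^2\mu^2}{m^4}\Big)^{1/3}. \label{J}
\end{equation}
We do not claim that this last constant is optimal. Early kinetic decoupling can matter near a resonance [16]. In that case Eq.~(\ref{J}) need not hold, while Eq.~(\ref{thermal}) remains valid for a thermal distribution at the sterinos' own temperature.

For an estimate, take heavy sterons, $m$ well above the electroweak masses, $x_f=25$ and $\bar R=10$. (At lowest order, charged fermions give $R=8$, and the hypercharge embedding gives $R=41/(8\cos^4\theta_W)\simeq8.7$.) We use $1\ {\rm pb}=2.57\times10^{-9}\ {\rm GeV}^{-2}$ and $\mu_B=296\ {\rm GeV}^{-1}$. The criterion of Ref.~[1], $\sv\simeq1$ pb at freeze-out, then requires
\begin{equation}
|\mu|\gtrsim1.4\times10^{-10}\,\mu_B\;\frac{m}{\rm TeV}\,. \label{num1}
\end{equation}
If arbitrarily late annihilation in kinetic equilibrium is allowed, the criterion becomes $x_fJ\simeq1$ pb, and Eq.~(\ref{J}) requires
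\begin{equation}
|\mu|\gtrsim9\times10^{-14}\,\mu_B\,\Big(\frac{m}{\rm TeV}\Big)^2. \label{num2}
\end{equation}

The bound (\ref{num1}) is nearly reached at weak coupling. Keep $m=v=650$ GeV, as in the first example of Ref.~[1], and use the Lagrangian (\ref{minimal}) with $\hat M\simeq2.01\,m$. Equation (\ref{match}) with $R=10$ gives $\zeta\simeq1.2$, and $f\simeq6\times10^{-5}$ gives $\sv\simeq1$ pb at $x=25$. The moment is then $|\mu|\simeq1\times10^{-10}\mu_B$. This is about $5000$ times smaller than in that example, and lies below the tightest limit quoted in Ref.~[6]. We have not compared this point with all other experimental constraints.

\head{6. Conclusions}

The electromagnetic field can be the source of massive tensor mediators in a theory with a healthy spectrum and positive bosonic energy. For constant mass matrices this happens exactly when
\begin{equation}
K\ge0\,,\qquad W^{-1}>0\ \ \mbox{on the range of }K\,,\qquad D_\infty\ge0\,.
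\end{equation}
All polar $A$ bosons then contribute to the sterino magnetic moment with the same sign. As a result, the moment limits the integrated annihilation cross-section through the sum rule (\ref{sumrule}). The contact relation (\ref{contact}) gives way to
\begin{equation}
e|\mu|\ge\frac{m\,\sv}{1.2\,\sqrt{\bar R}}\,\Big(\frac Tm\Big)^{5/4}\qquad(T\le m/3)\,.
\end{equation}
No arrangement of mediators achieves a larger ratio $\sv/e|\mu|$ than one narrow, suitably placed boson with equal visible and invisible widths.

The argument also applies to vector mediators. Let a vector field with a Stieltjes propagator $D(s)$ couple to $g_\psi\bar\psi\gamma_\mu\psi+g_{\rm SM}J_\mu$, where $J_\mu$ is a conserved Standard-Model current. Then
\[
\gp=\frac{g_\psi^2}{12\pi}\,\beta\,(s+2m^2)\,,\qquad \gv=\frac{g_{\rm SM}^2}{12\pi}\,s\,R(s)\,,
\]
and the term $fv^2$ is absent from Eq.~(\ref{Dhat}). Scattering at zero momentum transfer is governed by the Fermi constant $G_V=g_\psi g_{\rm SM}D(0)$. The steps of Section 4 give
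\begin{equation}
\int_{4m^2}^{\Lambda^2}ds\;\frac{\beta^{3/2}\,\sigma(s)}{\sqrt{R(s)\,s\,(s+2m^2)}}\le\frac\pi2\,|G_V|\,.
\end{equation}
For $R\le\bar R$, the only change in $\Psi$ is that $w^2+2$ becomes $2w^2+1$. The corresponding factor is at most $\exp(2y/3)$, so the same estimate yields $\sv\le2c_0\sqrt{\bar R}\,x^{5/4}|G_V|$ for $x\ge3$.

The thermal consequences assume that the channel (\ref{sigma}) dominates the annihilation. They do not cover annihilation into pairs of light hidden bosons, a dominant axial steron-photon channel, or large vertex corrections from light-boson exchange. If the mediator masses depend on $\varphi$, as Ref.~[1] allows, the energy criterion of Section 2 has to be reconsidered. The sum rule still holds whenever $D_\infty\ge0$ in the vacuum, which includes the polar propagator $1/(M^2-s)$ of the original model.

\vspace{0.6cm}
\centerline{\bf References}
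\vspace{0.3cm}

\begin{small}
\parindent=0pt \parskip=0.2cm

[1] W.~Kr\'olikowski, {\it Is the electromagnetic field a source of a mediating field in hidden sector?}, arXiv:0909.2498 [hep-ph].

[2] W.~Kr\'olikowski, {\it Acta Phys. Polon.} {\bf B 39}, 1881 (2008); arXiv:0905.3987; arXiv:0911.5614; arXiv:1001.4385.

[3] P.~van Nieuwenhuizen, {\it Nucl. Phys.} {\bf B 60}, 478 (1973); G.~Ecker, J.~Gasser, A.~Pich and E.~de Rafael, {\it Nucl. Phys.} {\bf B 321}, 311 (1989).

[4] C.~Plantier and C.~Smith, arXiv:2506.04795; A.~Hook, J.~Huang and K.~Zhou, arXiv:2609.10671; for a general algorithm testing for ghosts, see W.~Barker, G.K.~Karananas and H.~Tu, arXiv:2506.02111.

[5] A.~Katz, M.~Reece and A.~Sajjad, arXiv:1509.03628; A.J.~Magnus, J.G.~Fenwick and R.~Dick, arXiv:2409.05915.

[6] PandaX Collaboration, {\it Nature} {\bf 618}, 47 (2023).

[7] {\it Cf. e.g.} A.~Ibarra, M.~Reichard and G.~Tomar, arXiv:2408.15760; D.~Bose, P.~Chanda, S.~Maharana and P.~Mondal, arXiv:2607.07956; for early work, see K.~Sigurdson {\it et al.}, arXiv:astro-ph/0406355.

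[8] K.~Griest and D.~Seckel, {\it Phys. Rev.} {\bf D 43}, 3191 (1991); P.~Gondolo and G.~Gelmini, {\it Nucl. Phys.} {\bf B 360}, 145 (1991).

[9] B.~Li and Y.-F.~Zhou, arXiv:1503.08281; J.L.~Feng and J.~Smolinsky, arXiv:1707.03835.

[10] A.~Clarke, V.V.~Flambaum, M.~Pospelov and I.B.~Samsonov, arXiv:2606.23178.

[11] B.~Holdom, {\it Phys. Lett.} {\bf B 166}, 196 (1986); B.~Batell, M.~Pospelov and A.~Ritz, {\it Phys. Rev.} {\bf D 79}, 115008 (2009).

[12] M.G.~Krein and A.A.~Nudelman, {\it The Markov Moment Problem and Extremal Problems}, American Mathematical Society, Providence 1977, Appendix; R.L.~Schilling, R.~Song and Z.~Vondra\v{c}ek, {\it Bernstein Functions}, de Gruyter, Berlin 2010, Chapter 7.

[13] H.W.~Bode, {\it Network Analysis and Feedback Amplifier Design}, Van Nostrand, New York 1945; R.M.~Fano, {\it J. Franklin Inst.} {\bf 249}, 57 (1950).

[14] T.~Kuwahara, J.-C.~Wang and S.-R.~Yuan, arXiv:2602.06861.

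[15] K.~Griest and M.~Kamionkowski, {\it Phys. Rev. Lett.} {\bf 64}, 615 (1990).

[16] M.~Duch and B.~Grzadkowski, arXiv:1705.10777.

\end{small}

\end{document}
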